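# Driven particles with Bose–Hubbard interactions: Drift at every bias on the percolation cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider particles with on-site Bose–Hubbard repulsion, driven through a diluted lattice by a uniform field $E$. Majumder and Barma recently found that such particles keep a nonzero drift velocity at every bias on the random comb, a solvable caricature of a percolation cluster. We prove this for the percolation cluster itself, in every dimension $d\ge2$, at every bond concentration above threshold, and for any density and field direction. Our lower bound on the velocity is independent of the size of the periodic sample. It is linear in weak fields and has the form $\exp(-CE\ln E)$ in strong fields. For zero-range dynamics with a general nondecreasing hopping rate, we show that drift survives at all fields if and only if the rate grows faster than every power of the occupation number. The lower bound follows from entropy production and needs no explicit steady state, so it extends to a class of rates outside the zero-range family.

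## I. Introduction

A field applied to a random medium drives particles forward, but it also presses them into regions that they can leave only by moving against it [1,2]. The resulting steady state depends on the geometry of these traps and on how many particles each can hold.

For independent particles on a percolation cluster, trapping wins in strong fields. Barma and Dhar [3] argued that the drift velocity vanishes above a finite bias, and White and Barma [4] computed this transition on the random comb. Proofs for the cluster came two decades later [5,6], and Fribergh and Hammond [7] showed that the transition is sharp.

Interactions limit the capacity of a trap. Ramaswamy and Barma [8] studied hard-core particles, whose waiting times in branches have since been analyzed with and without a field [9,10]. Demaerel and Maes [11] showed that a zero-range process (ZRP) with constant rates loses its current on a comb with unbounded branches. The work closest to ours is that of Majumder and Barma [12]. They solved a ZRP with Bose–Hubbard rates on the random comb and found a nonzero drift velocity at every finite bias.

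That solution uses the uniform fugacity along the backbone of the comb. A percolation backbone has loops and backbends, and its fugacities solve a random linear system with no usable closed form. We know of no earlier proof that repulsion sustains the drift in this geometry. Here we give one, and determine how strong the repulsion must be.

Section II defines the model and states the results. Section III relates the local fugacity to entropy production on a periodic network. Section IV treats branches and bounds the current from above. Section V bounds it from below on the percolation cluster, and Section VI concludes.

## II. Model

Each bond of the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^d$, $d\ge2$, is open independently with probability $p$, where $p_c(d)<p<1$. Let $\mathcal C$ be the largest open cluster and $V$ its number of sites. We place $N\ge1$ particles on $\mathcal C$ and write $\rho=N/V$. The lattice spacing is unity.

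Set $\mathbf h=\beta\mathbf E\ne0$ and $u=\beta U>0$, where $U$ is the on-site repulsion. A particle hops from $x$ to a neighbor $y$ across an open bond at rate

$$
W_{xy}=g(n_x)\,e^{\mathbf h\cdot(y-x)/2},\tag{1}
$$

where $n_x$ is the occupation number, $g(0)=0$, and $g(n)>0$ for $n\ge1$. This is a ZRP [13]. Its unbiased version on percolation clusters was studied in [14,15]. The Bose–Hubbard rates of [12] are

$$
g(n)=e^{u(n-1)},\qquad n\ge1.\tag{2}
$$

They satisfy local detailed balance for the energy $\sum_x[\tfrac U2n_x(n_x-1)-\mathbf E\cdot x\,n_x]$.

The steady state is unique, and we denote averages in it by $\langle\cdot\rangle$. Define the local fugacity, the flux and the current per site by

$$
\phi_x=\langle g(n_x)\rangle,\qquad F_{xy}=\phi_xe^{\mathbf h\cdot(y-x)/2},\qquad \mathbf J=\frac1V\sum_{(x,y)}(y-x)F_{xy},
$$

where the sum runs over the oriented open bonds of $\mathcal C$. The drift velocity along the field is

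$$
v_d=\frac{\mathbf h\cdot\mathbf J}{\rho\,\|\mathbf h\|}.
$$

If the hopping particle is chosen uniformly among those on its site, the ergodic theorem makes $v_d$ the long-time velocity of every tagged particle along the field.

We label and orient the axes so that $h:=h_1\ge h_2\ge\dots\ge h_d\ge0$. The symbols $\mathbb P$ and $\mathbb E$ refer to the disorder. Positive constants $c,C$ depend only on $d$ and $p$, and may change from line to line.

**Theorem 1.** *There is $h_0=h_0(d,p)>0$ such that, for large $L$, the following holds with probability at least $1-CL^{-2}$, simultaneously for all $\mathbf h\neq0$, $N$ and $g$. Put*

$$
\alpha=1+\max(1,h/h_0),\qquad g_\alpha=\inf_{n\ge1}g(n)/n^\alpha .
$$

*Then*

$$
\mathbf h\cdot\mathbf J\ \ge\ \min(h,1)^2\,g_\alpha\,(c\rho)^\alpha .\tag{3}
$$

*For the Bose–Hubbard rates (2),*

$$
\mathbf h\cdot\mathbf J\ \ge\ \min(h,1)^2\left(\frac{c\rho}{1+\alpha/u}\right)^{\alpha}.\tag{4}
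$$

The right side of (4) is positive and contains no $L$. By the Borel–Cantelli lemma, $\liminf_{L\to\infty}v_d>0$ almost surely at every fixed density, repulsion and field. The second result identifies the property of the rates that is responsible.

**Theorem 2.** *Let $g$ be nondecreasing, fix $\rho>0$ and take $N=\lceil\rho V\rceil$.*

*(a) For every $\mathbf h\ne0$ one has $\liminf_{L\to\infty}v_d>0$ almost surely, if and only if $\ln g(n)/\ln n\to\infty$.*

*(b) Let $g(n)=n^\sigma$ with $\sigma\ge2$. Almost surely, $\liminf v_d>0$ if $h\le h_0(\sigma-1)$, and $v_d\to0$ if $h>(d\sigma+1)/\kappa$. Here $\kappa=\kappa(d,p)>0$ is given in Eq. (11).*

## III. The periodic network

Stationarity of $\langle n_x\rangle$ gives

$$
\sum_{y\sim x}(F_{xy}-F_{yx})=0,\tag{5}
$$

where the sum is over open neighbors. All $\phi_x$ are positive, and

$$
\ln(F_{xy}/F_{yx})=\ln\phi_x-\ln\phi_y+\mathbf h\cdot(y-x).
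$$

Multiply by $F_{xy}-F_{yx}$ and sum over bonds $b=\{x,y\}$. The terms in $\ln\phi$ cancel by (5), leaving

$$
\sum_b(F_{xy}-F_{yx})\ln\frac{F_{xy}}{F_{yx}}=V\,\mathbf h\cdot\mathbf J.\tag{6}
$$

This is Schnakenberg's expression for the entropy production [16]. Define

$$
D_b=\big(\sqrt{F_{xy}}-\sqrt{F_{yx}}\big)^2
$$

on the open bonds of $\mathcal C$, and $D_b=0$ elsewhere. Since $(a-a')\ln(a/a')\ge4(\sqrt a-\sqrt{a'})^2$ for $a,a'>0$,

$$
\sum_bD_b\le\tfrac14V\,\mathbf h\cdot\mathbf J.\tag{7}
$$

A small current therefore forces most bonds to be close to equilibrium. In equilibrium, however, the fugacity grows exponentially along the field. It cannot do so indefinitely in a periodic sample, so it must be small to begin with. We now make this quantitative.

Extend the bonds, $\phi$ and $D$ periodically to $\mathbb Z^d$. An *escape path* from $x\in\mathcal C$ is an infinite self-avoiding open path $\gamma$ that starts at $x$ and along which $\mathbf h\cdot y\to\infty$. Let $m_b$ be the midpoint of $b$, and set

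$$
f(y)=\sqrt{\phi_y}\,e^{-\mathbf h\cdot(y-x)/2}.
$$

On a bond $b=\{y,y'\}$ of $\gamma$ we have $\sqrt{F_{yy'}}=f(y)e^{\mathbf h\cdot(m_b-x)/2}$, and hence

$$
|f(y)-f(y')|=e^{-\mathbf h\cdot(m_b-x)/2}\sqrt{D_b}.
$$

Because $\phi$ is periodic, it is bounded, and $f\to0$ along $\gamma$. Summing the increments gives

$$
\sqrt{\phi_x}\le\sum_{b\in\gamma}e^{-\mathbf h\cdot(m_b-x)/2}\sqrt{D_b}.\tag{8}
$$

Equations (7) and (8) are all that the proof of Theorem 1 needs from the dynamics.

They also hold beyond the ZRP. Let $\xi$ be a configuration of $N-1$ particles. The most general hopping rate across $b=\{x,y\}$ with the same local detailed balance as (1) takes $\xi+\delta_x$ to $\xi+\delta_y$ at rate

$$
w_b(\xi)\,g(\xi_x+1)\,e^{\mathbf h\cdot(y-x)/2},
$$

with the same $w_b(\xi)$ for the reverse hop. Suppose that $w_b(\xi)\ge w_0>0$. Let $\pi$ be the steady state and $\mathbf J$ its current, and put

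$$
\phi_x(\xi)=g(\xi_x+1)\,\pi(\xi+\delta_x),\qquad\text{so that}\quad \sum_\xi\phi_x(\xi)=\langle g(n_x)\rangle=\phi_x .
$$

The difference $\ln\phi_x(\xi)-\ln\phi_y(\xi)$ equals $\Psi(\xi+\delta_x)-\Psi(\xi+\delta_y)$, where $\Psi(n)=\ln[\pi(n)\prod_z\prod_{j=1}^{n_z}g(j)]$. The mean of $\Psi$ is stationary. Thus (6) holds for the probability fluxes $w_b(\xi)\phi_x(\xi)e^{\mathbf h\cdot(y-x)/2}$, summed over $b$ and $\xi$. It follows that

$$
V\mathbf h\cdot\mathbf J\ge4w_0\sum_{b,\xi}\Big(\sqrt{\phi_x(\xi)}\,e^{\mathbf h\cdot(y-x)/4}-\sqrt{\phi_y(\xi)}\,e^{-\mathbf h\cdot(y-x)/4}\Big)^2\ge4w_0\sum_bD_b .
$$

Here $D_b$ is defined from the $\phi_x$ as before, and the last step is the triangle inequality for vectors indexed by $\xi$. Equation (8) is unchanged. Theorem 1 therefore holds for all these rates, with an extra factor $w_0$ on the right of (3) and (4).

## IV. The branches

We return to the rates (1). By (5), no net current flows in a dead-end chain. Any two sites $y,y'$ of such a chain, including its point of attachment, satisfy

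$$
\phi_{y'}=\phi_y\,e^{\mathbf h\cdot(y'-y)}.\tag{9}
$$

Consider first what this implies on the comb, whose exact solution [12] provides a benchmark for (4). With backbone fugacity $z$, the current is $j_B=2z\sinh(h/2)$. A site at depth $k$ is present with probability $e^{-k/\zeta}$ and has fugacity $ze^{hk}$. For the rates (2), the single-site distribution at fugacity $z'$ obeys

$$
z'\langle e^{-un}\rangle=\mathrm{Prob}(n\ge1)\le1 .
$$

Jensen's inequality then gives $\langle n\rangle\ge u^{-1}\ln z'$. The mean number of particles per branch therefore satisfies $\bar n\ge e^{-k/\zeta}(\ln z+hk)/u$ for every $k$. Choosing $k=\lfloor\zeta\ln h\rfloor$, we obtain at fixed $\bar n$

$$
\ln j_B\le-\zeta h\ln h+O(h),\qquad h\to\infty.\tag{10}
$$

On the comb, then, no lower bound can have a better strong-field form than $\exp(-Ch\ln h)$.

Next we bound the current on the percolation cluster from above, for nondecreasing $g$ and fixed $\mathbf h$. We adapt the argument, familiar for a single walker [5–7], that a particle entering unexplored territory repeatedly meets new traps.

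Fix an axis $i$. Call the $i$th coordinate of a site, taken in $\{0,\dots,L-1\}$, its *level*. By (5), the net flux $I_i$ from one level to the next is the same at all levels, and $VJ_i=LI_i$. Put

$$
q=p(1-p)^{2d},\qquad\kappa=\frac1{2\ln(1/q)},\qquad\ell=\lfloor\kappa\ln L\rfloor.\tag{11}
$$

Call $y$ a *mouth* if the path

$$
y,\quad y+e_i,\quad y+e_i+e_1,\quad\dots,\quad y+e_i+\ell e_1
$$

is open and every other bond at its last $\ell+1$ sites is closed. This has probability at least $q^{\ell+1}\ge qL^{-1/2}$. All fugacities are at most $g(N)$, so (9) gives, at every mouth in $\mathcal C$,

$$
\phi_y\le e^{-h\ell}g(N).\tag{12}
$$

Introduce a single walker that crosses open bonds at rates $e^{\mathbf h\cdot(y-x)/2}$. For $x$ at level 1, let $\epsilon_x$ be the probability, in the given sample, that the walker from $x$ reaches level $L-1$ before level 0 without visiting a mouth.

To estimate $\mathbb E\epsilon_x$, test for a mouth at the first arrival at each of the levels

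$$
k_j=1+j(\ell+3),\qquad 0\le j<m=\lfloor(L-2)/(\ell+3)\rfloor .
$$

The trajectory up to the $j$th test, and all earlier tests, depend only on bonds that touch levels $1,\dots,k_j-1$. The $j$th test involves only bonds with both ends in levels $k_j,\dots,k_j+\ell+2$. These two sets of bonds are disjoint. Each test therefore succeeds with conditional probability at least $qL^{-1/2}$, and

$$
\mathbb E\epsilon_x\le(1-qL^{-1/2})^m\le e^{-c\sqrt L/\ln L}.
$$

Markov's inequality, a union bound and the Borel–Cantelli lemma show that almost surely, for all large $L$, every $\epsilon_x$ is at most $e^{-L^{1/3}}$.

By (5), the walker on $\mathcal C$ has stationary distribution $\phi_x/\Phi$, with $\Phi=\sum_x\phi_x$. Its net winding rate around axis $i$ is $I_i/\Phi$. Each forward winding requires a passage that jumps from level 0 to level 1 and then reaches level $L-1$ before level 0. Passages that visit a mouth occur no more often than jumps out of mouths, and the others are counted by $\epsilon_x$. Hence

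$$
I_i\le2d\,e^{h/2}\sum_{\text{mouths }y\in\mathcal C}\phi_y+e^{h/2}\sum_{x\in\mathcal C\text{ at level }0}\phi_x\,\epsilon_{x+e_i}.
$$

Insert (12), multiply by $Lh_i\ge0$ and sum over $i$. Almost surely, for all large $L$,

$$
0\le V\,\mathbf h\cdot\mathbf J\le C_{\mathbf h}\,g(N)\,L^{d+1-\kappa h},\tag{13}
$$

where $C_{\mathbf h}$ depends only on $d$, $p$ and $\mathbf h$.

## V. The percolation cluster

To use (8), we need an escape path from every site of $\mathcal C$, including sites deep inside traps. Write $\Lambda_r(z)=z+[-r,r]^d$, and measure distances and diameters in the maximum norm $|\cdot|$. For an integer $r\ge1$, call $(z,r)$ *good* if both of the following hold:

1. $\Lambda_r(z)$ contains an open path of diameter at least $r$. We fix one and call it $P_{z,r}$.
2. Any two open paths of diameter at least $r$ in $\Lambda_{2r}(z)$ are joined by an open path in $\Lambda_{4r}(z)$.

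We use the standard estimate that, for every $d\ge2$ and $p>p_c$, there is $c_1>0$ with

$$
\mathbb P\big((z,r)\text{ is not good}\big)\le Ce^{-c_1r}.\tag{14}
$$

It follows from the results of Pisztora and of Penrose and Pisztora [17,18]. See Section 2 of Barlow [19], whose crossing event for the cube $\Lambda_{2r}(z)$ implies both properties.

*The sample.* Set $r_*=\lceil(d+2)c_1^{-1}\ln L\rceil$, and take $L$ large enough that $10r_*<L$. By (14), all pairs $(z,r_*)$ are good with probability at least $1-CL^{-2}$. Define

$$
R_z=1+\max\{r<r_*:(z,r)\text{ is not good}\},\qquad\max\emptyset=0.
$$

On that event, $(z,r)$ is good whenever $R_z\le r\le r_*$.

Let $\theta=c_1/[4(d+2)]$. Summing (14) gives $\mathbb P(R_z>r)\le Ce^{-c_1r}$, so $\mathbb Ee^{\theta R_z}\le C$. We also have $e^{\theta R_z}\le CL^{1/4}$. Changing one bond affects at most $(8r_*+1)^d$ of the $R_z$. It thus changes $S=\sum_ze^{\theta R_z}$ by at most $\Delta=Cr_*^dL^{1/4}$. The bounded-differences inequality [20] for the $dL^d$ independent bonds gives

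$$
\mathbb P(|S-\mathbb ES|\ge t)\le2\exp\!\big[-2t^2/(dL^d\Delta^2)\big].
$$

For $t=cL^d$ and large $L$, this is below $e^{-L}$.

The same inequality applies to the size of the set $\mathcal B$ of sites $x$ that are joined to the boundary of $\Lambda_{r_*}(x)$. Its mean size is at least $P_\infty L^d$, where $P_\infty>0$ is the percolation probability. Altogether, with probability at least $1-CL^{-2}$, all $(z,r_*)$ are good and

$$
\sum_{z\in\mathbb T}e^{\theta R_z}\le CL^d,\qquad|\mathcal B|\ge\tfrac12P_\infty L^d.\tag{15}
$$

We fix such a sample. These conditions do not involve $\mathbf h$, $N$ or $g$.

Property 2 joins each $x\in\mathcal B$ to $P_{x,r_*}$. It also joins $P_{z,r_*}$ to $P_{z',r_*}$ for neighboring $z,z'$. Thus $\mathcal B$ lies in a single cluster. A cluster containing a site outside $\mathcal B$ has at most $(2r_*+1)^d$ sites. Hence $\mathcal C=\mathcal B$ for large $L$, and $V\ge cL^d$.

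*Escape paths.* Let $z,z'$ be lattice neighbors with $R:=R_z\ge R_{z'}$. Property 2 joins consecutive members of the sequence

$$
P_{z',R_{z'}},\ P_{z',R_{z'}+1},\ \dots,\ P_{z',R},\ P_{z,R},
$$

and all these connections lie in $\Lambda_{5R}(z)$. Also, any $x\in\mathcal C$ starts an open path of diameter at least $R_x$ inside $\Lambda_{R_x}(x)$. So $x$ is joined to $P_{x,R_x}$ within $\Lambda_{4R_x}(x)$.

Apply this along the line $z_k=x+ke_1$, $k\ge0$. The site $x$ belongs to an infinite open connected subgraph, each of whose bonds lies in one of the boxes $\Lambda_{5R_{z_k}}(z_k)$. This subgraph contains an infinite self-avoiding path from $x$. Since $R_z\le r_*$, that path is an escape path. For a bond in the $k$th box,

$$
\mathbf h\cdot(m_b-x)\ge hk-5dhR_{z_k}.\tag{16}
$$

*The fugacities.* We combine paths with the Cauchy–Schwarz inequality, as in the path method for spectral gaps [21]. Define a local average of the dissipation,

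$$
\bar D_z=\sum_{b\subset\mathbb Z^d}(1+|m_b-z|)^{-d-1}D_b .
$$

The kernel is summable, so periodicity and (7) give

$$
\sum_{z\in\mathbb T}\bar D_z\le CV\,\mathbf h\cdot\mathbf J.\tag{17}
$$

A box $\Lambda_{5R}(z)$ has at most $CR^d$ bonds, and the kernel is at least $cR^{-d-1}$ on each. Therefore

$$
\sum_{b\subset\Lambda_{5R}(z)}\sqrt{D_b}\le\big(CR^{2d+1}\bar D_z\big)^{1/2}.
$$

Inserting this and (16) into (8), we find

$$
\sqrt{\phi_x}\le\sum_{k\ge0}e^{-hk/2}\sqrt{a_{z_k}\bar D_{z_k}},\qquad a_z=CR_z^{2d+1}e^{5dhR_z},
$$

where we take $C\ge1$. A second use of Cauchy–Schwarz gives

$$
\phi_x\le A_x\sum_{k\ge0}e^{-hk/2}\bar D_{z_k},\qquad A_x=\sum_{k\ge0}e^{-hk/2}a_{z_k}\ \ge1 .
$$

Divide by $A_x$, sum over $x\in\mathcal C$ and use (17). With $\tau(t)=(1-e^{-t/2})^{-1}$,

$$
\frac1V\sum_{x\in\mathcal C}\frac{\phi_x}{A_x}\le C\,\tau(h)\,\mathbf h\cdot\mathbf J.\tag{18}
$$

The weight $A_x$ measures how strongly $x$ is trapped. In strong fields its spatial mean may diverge with $L$, but a small fractional moment stays bounded. Set

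$$
h_0=\min\!\Big(1,\frac{\theta}{10d}\Big),\qquad s=\min\!\Big(1,\frac{h_0}h\Big).
$$

Then $sh=\min(h,h_0)$, $\alpha=1+1/s$, and $a_z^s\le Ce^{\theta R_z}$. Since $s\le1$, we have $A_x^s\le\sum_ke^{-shk/2}a_{z_k}^s$. Equation (15) and $V\ge cL^d$ now yield

$$
\frac1V\sum_{x\in\mathcal C}A_x^s\le C\,\tau(sh).\tag{19}
$$

*The current.* By Jensen's inequality,

$$
g_\alpha\langle n_x\rangle^\alpha\le g_\alpha\langle n_x^\alpha\rangle\le\phi_x .
$$

Take the power $1/\alpha$ and average over $x$. Hölder's inequality with exponents $\alpha$ and $\alpha/(\alpha-1)$ then gives

$$
g_\alpha\rho^\alpha\le\Big(\frac1V\sum_x\frac{\phi_x}{A_x}\Big)\Big(\frac1V\sum_xA_x^s\Big)^{\alpha-1}\le C\tau(h)\,[C\tau(sh)]^{\alpha-1}\,\mathbf h\cdot\mathbf J.\tag{20}
$$

If $h\le h_0$, then $\alpha=2$ and both factors $\tau$ are at most $C/h$. If $h>h_0$, both are at most $\tau(h_0)$. In either case (3) follows.

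For the Bose–Hubbard rates, $n\le(1+\alpha/u)\,e^{u(n-1)/\alpha}$ for all $n\ge1$. Thus $g_\alpha\ge(1+\alpha/u)^{-\alpha}$, which gives (4) and proves Theorem 1.

At fixed $\rho$ and $u$, Eq. (4) bounds $v_d$ below by a constant times $h$ in weak fields. In strong fields it gives

$$
\ln v_d\ge-h_0^{-1}h\ln h-O(h),
$$

which has the same form as the upper bound (10) on the comb.

The same estimates give a better bound at high density. Since $e^{u(n-1)}\le1+g(n)$ for all $n\ge0$, and $A_x\ge1$,

$$
u(\langle n_x\rangle-1)\le\ln(1+\phi_x)\le\ln(1+\phi_x/A_x)+\ln A_x .
$$

Averaging over $x$, and using concavity of the logarithm with (18) and (19), we obtain

$$
1+C\tau(h)\,\mathbf h\cdot\mathbf J\ge[C\tau(sh)]^{-1/s}\,e^{u(\rho-1)}.\tag{21}
$$

At any fixed field, the current therefore grows at least as fast as a constant times $e^{u\rho}$.

*General rates.* It remains to prove Theorem 2. If $\ln g(n)/\ln n\to\infty$, then $g_\alpha>0$ for every $\alpha$, and (3) gives $\liminf v_d>0$ at every field.

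Otherwise there are $\sigma>0$ and $n_j\to\infty$ with $g(n_j)\le n_j^\sigma$. Let $L_j$ be the largest $L$ with $\rho L^d+1\le n_j$. At these sizes, monotonicity gives $g(N)\le g(n_j)=O(L_j^{d\sigma})$. Equation (13) and $V\ge cL^d$ then imply

$$
v_d=O\big(L_j^{\,d\sigma+1-\kappa h}\big),
$$

which tends to zero when $\kappa h>d\sigma+1$. This proves (a).

For $g(n)=n^\sigma$, the last estimate holds for all large $L$. If instead $\sigma\ge2$ and $h\le h_0(\sigma-1)$, then $\alpha\le\sigma$ and $g_\alpha=1$, so (3) applies. This proves (b).

## VI. Conclusion

We have proved that Bose–Hubbard repulsion removes the zero-velocity phase of biased transport on supercritical percolation clusters, in every dimension $d\ge2$. The conclusion that Majumder and Barma reached for the comb thus survives loops, backbends and traps of arbitrary shape. A trap raises the fugacity exponentially with its depth, while the occupation grows at most logarithmically with the fugacity. Traps therefore cannot absorb all the particles at vanishing current.

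Within the zero-range family with nondecreasing rates, growth faster than every power is exactly what is required. A rate $n^\sigma$ only postpones the loss of drift to fields of order $\sigma$.

Our results are bounds on periodic samples, uniform in their size. We have not shown that $v_d$ converges as $L\to\infty$, and the strong-field upper bound (10) is established only for the comb. The extension in Section III requires $w_b(\xi)$ to be bounded below, which excludes Metropolis and hard-core dynamics. Whether entropy production can also control the current for those dynamics is a natural next question.
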